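# Composite-Boson Bases and the Laughlin Shell Structure of Lattice Bosons at Fillings $\nu<1/2$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Turhan, Subaşı and Umucalılar proposed a two-vortex composite-boson ansatz for the low-energy manifolds of the Hofstadter–Bose–Hubbard model on a torus. They found numerically that its rank equals the Laughlin-quasihole count. We determine this rank for every system size. It falls short exactly when the reduced flux is a multiple of four that divides the particle number. A modified selection of seeds gives a nonredundant basis in all cases, for any even number $p$ of attached vortices. We then prove that these bases describe the lattice model. At fixed particle and flux numbers and small flux per plaquette $\phi$, each $p$-vortex space approximates an isolated manifold with fidelity $1-O(\phi^2)$, for any on-site repulsion up to the hard-core limit. This manifold is split by the Haldane pseudopotential $\hat V_p$, with a coefficient that we find in closed form. In particular, on-site repulsion alone selects the Laughlin state at every filling $1/p$ in this limit.

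*Introduction—* The Hofstadter–Bose–Hubbard (HBH) model supports lattice versions of the bosonic Laughlin state at $\nu=1/2$ [1,2]. Below that filling, the continuum contact interaction has many zero modes. Their number follows from generalized exclusion rules [3], and their rank and Chern classes have been computed algebraically [4,5]. On the lattice they form a narrow manifold with internal subgroups. Zeybek and Umucalılar noticed numerically that some subgroups have the dimensions of Laughlin manifolds at lower fillings [6].

Turhan, Subaşı and Umucalılar described these manifolds by a composite-boson (CB) ansatz [7]. They predicted its rank from cyclic orbits of occupation patterns, and checked the rank and the overlap with exact eigenstates for small systems. They left open the origin of the subgroup splittings, and suggested longer-range interactions as a way to select gapped states below half filling.

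Several related results are known. Harper, Simon and Roy expanded Hofstadter bands in Landau levels and obtained perturbative two-body pseudopotentials [8]. Seiringer and Yngvason derived the Haldane pseudopotentials [9] rigorously from short-range continuum potentials that scatter in every angular-momentum channel [10]. Recent work treats single-anyon bands in ideal Chern bands [11,12] and lattice parent Hamiltonians for model states at lower fillings [13].

Here we prove two results. The first gives the exact rank of the CB ansatz, finds an infinite family where the prediction of Ref. [7] fails, and repairs the ansatz. The second gives every lowest-band many-body level of the unprojected HBH model to leading order at small flux. Our interaction acts only at zero separation, so the higher pseudopotentials are generated by the hopping. Proofs are in the Supplemental Material.

*The Model—* We consider $N\ge2$ bosons on an $L_1\times L_2$ torus with $N_\phi=\phi L_1L_2$ flux quanta and filling $\nu=N/N_\phi$:

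$$
H=-t\sum_{\langle ij\rangle}\big(e^{i2\pi\phi_{ij}}c_i^\dagger c_j+\text{h.c.}\big)+\frac U2\sum_i n_i(n_i-1). \tag{1}
$$

We use the reference chirality of Ref. [7]; the opposite one follows by complex conjugation. Put $u_i=(x_i+iy_i)/L_1$, $\tau=iL_2/L_1$ and $Z=\sum_iu_i$. A lowest-Landau-level (LLL) state is $e^{-\pi\phi\sum y_i^2}$ times an entire function of the $u_i$. That function has period 1 in each variable and gains the factor $e^{-i\pi N_\phi(2u_i+\tau)}$ under $u_i\to u_i+\tau$.

For even $p\ge0$, let $\mathcal Z_p$ be the space of symmetric LLL states that vanish to order at least $p$ when two particles meet. With $N_d=N_\phi-pN$, its dimension is

$$
\mathcal D_p=\binom{N_d+N-1}{N}\frac{N_\phi}{N_d}\qquad(N_d>0). \tag{2}
$$

It equals $p$ for $N_d=0$ and vanishes for $N_d<0$.

A nonzero single-particle LLL function has $N_\phi$ zeros. For $\phi<1$, sampling at lattice sites is therefore injective in each variable and preserves all ranks.

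*Degeneracy counting and the composite-boson basis—* Let $p\ge2$ and $N_d>0$. We use $\vartheta_{a,b}(u|\tau)=\sum_ne^{i\pi\tau(n+a)^2+2\pi i(n+a)(u+b)}$ and suppress the Gaussian. For $\mathbf m\in\mathbb Z^N$ and $c\in\mathbb Z$, the CB seed is

$$
\Psi_{\mathbf m,c}=\mathcal S\Big[\prod_i\vartheta_{\frac{m_i}{N_d},0}(N_du_i|N_d\tau)\Big]\,\vartheta_{\frac cp,0}(pZ|p\tau)\,J^p,\qquad
J=\prod_{i<k}\vartheta_{\frac12,\frac12}(u_i-u_k|\tau), \tag{3}
$$

where $\mathcal S$ sums over permutations. The seed depends on $\mathbf m$ only through its occupation pattern modulo $N_d$. Adding 1 to every $m_i$ groups the patterns into cyclic orbits. We write $s$ for the size of an orbit and $|\mathbf m|=\sum_im_i$.

Let $T$ be the magnetic translation of all particles by $L_2/N_\phi$ along $y$, which is one site in Ref. [7]. The trial family of that work consists of the states $T^q\Psi_{\mathbf m,0}$ with $p=2$, all patterns $\mathbf m$, and $0\le q<N_\phi/\gcd(N,N_\phi)$.

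**Theorem 1.**

(a) Choose one $\mathbf m$ from each cyclic orbit. Set $c=1$ if $|\mathbf m|\equiv N_d/2\pmod{N_d}$, and $c=0$ otherwise. The states $T^q\Psi_{\mathbf m,c}$ with $0\le q<sN_\phi/N_d$ form a basis of $\mathcal Z_p$.

(b) The trial family of Ref. [7] has rank $\mathcal D_2$ unless $4\mid N_d$ and $N_d\mid N$. In that case its rank is $\mathcal D_2-2n_*$, where $n_*\ge1$ is the number of orbits with $|\mathbf m|\equiv N_d/2\pmod{N_d}$ and $4\mid s$.

The first failure is at $(N,N_\phi)=(4,12)$, a size not included in the rank tests of Ref. [7]. The occupation patterns $(3,0,1,0)$ and $(2,2,0,0)$ represent the two deficient orbits, so the rank is $101$ while $\mathcal D_2=105$. The basis in (a) has no such exception, and each of its members is a single translated seed.

*Low-flux spectrum and the many-body Chern number—* Fix $N$ and $N_\phi$, and let $L_1=L_2\to\infty$ through multiples of $N_\phi$, so that $\phi\to0$. Let $E_1\le E_2\le\cdots$ be the eigenvalues of $H$, measured from $N$ times the lowest single-particle energy. Define

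$$
\frac1{\widetilde U}=\frac1U+\frac{\ln(1/\phi)}{8\pi t}. \tag{4}
$$

Let $\hat V_p$ be the periodized Haldane pseudopotential with unit weight on relative angular momentum $p$. Denote the eigenvalues of its compression to $\mathcal Z_p$ by $v^{(p)}_1\le v^{(p)}_2\le\cdots$. Exactly $\mathcal D_{p+2}$ of them vanish.

**Theorem 2.** The following hold uniformly in $U\in(0,\infty]$ and in the boundary twists.

(a) For every even $p\ge0$ and $\mathcal D_{p+2}<k\le\mathcal D_p$,

$$
E_k=\frac{\widetilde U\phi}{2}\left[\frac{p!}{(p/2)!}\right]^2\left(\frac{\pi\phi}{32}\right)^{p}v_k^{(p)}\,\Big[1+O\big(|\ln\phi|^{-1/2}\big)\Big]. \tag{5}
$$

(b) Let $p\ge2$ and $\mathcal D_p>0$. The projector onto the lowest $\mathcal D_p$ levels differs in norm by $O(\phi)$ from the projector onto the sampled space $\mathcal Z_p$. For small $\phi$, these levels are isolated and have many-body Chern number $\nu\mathcal D_p$.

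The same statements hold for the lowest-band-projected model at finite $U$, with $\widetilde U$ replaced by $U$ and relative error $O(\phi)$ in Eq. (5).

*Consequences—* The spectrum consists of nested shells, each lower than the previous one by a factor of order $\phi^2$. The manifold studied in Ref. [7] is $p=2$. Its leading splitting Hamiltonian is

$$
H_{\rm split}=\frac{\pi^2}{512}\,\widetilde U\phi^3\,\hat V_2 , \tag{6}
$$

which is isotropic although the lattice is square. The ratio of its bandwidth $\delta$ to the gap $\Delta$ above it is independent of $U$ at leading order:

$$
\frac\delta\Delta=\frac{\pi^2\phi^2}{256}\,\frac{v^{(2)}_{\mathcal D_2}-v^{(2)}_1}{v^{(0)}_{\mathcal D_2+1}}+o(\phi^2). \tag{7}
$$

The shell structure accounts for the lower-filling bosonic subgroups of Ref. [6]. The groups of 15 among 35 states at $(N,N_\phi)=(2,10)$, and of 4 among 112 at $(3,12)$, have dimension $\mathcal D_4$. We do not classify the finer groupings within a shell.

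At $\nu=1/p$, the lowest $p$ states converge to the Laughlin states and have total Chern number one. The gap above them is of order $\widetilde U\phi^{p-1}$.

The CB span is asymptotically exact as a subspace, but its variational splittings are governed by a different operator. Diagonalizing the projected model within the band-projected two-vortex span gives Eq. (6) with $\widetilde U\hat V_2$ replaced by $U(\hat V_2+\hat V_4/6)$. The true eigenstates remove the $\hat V_4$ term through an admixture of order $\phi$. High fidelity is thus compatible with a different ordering of levels, as was seen in one example of Ref. [7].

*Conclusion—* We have determined the rank of the CB ansatz for all sizes, turned it into an exact basis, and derived the low-flux HBH spectrum built on it. The constants in Theorem 2 depend on $N$ and $N_\phi$. We make no claim about the thermodynamic limit at fixed $\phi$, where the small gaps of the higher shells may not survive. Pinned quasiholes are not treated.

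---

# Supplemental Material

Throughout, $M=N_\phi$.

## 1. Counting and rank of the composite-boson ansatz

Write $d=N_d$, $\mathbf 1=(1,\dots,1)^T$ and $\mathsf K=dI+p\mathbf 1\mathbf 1^T$, so that $\mathsf K\mathbf 1=M\mathbf 1$. We use standard theta functions of a matrix [14], familiar from multilayer Hall states [15].

### 1.1 Boundary conditions and Fourier basis

The zeros of $\vartheta_{\frac12,\frac12}$ are simple. Hence $\mathcal Z_p$ consists of the functions $J^pP$ with $P$ entire, symmetric and 1-periodic, such that $P$ gains the factor $e^{-i\pi\tau\mathsf K_{ii}-2\pi i(\mathsf Ku)_i}$ under $u_i\to u_i+\tau$. For the Fourier coefficients of $P$, this condition reads

$$
P_{k+\mathsf Kv}=P_k\,e^{i\pi\tau(2k\cdot v+v\cdot\mathsf Kv)},\qquad k,v\in\mathbb Z^N .
$$

If $d<0$, a nonzero coefficient grows without bound along $v=n(e_1-e_2)$, so $P=0$. If $d=0$, the vectors $v=e_i-e_l$ force $k\propto\mathbf 1$, which leaves the $p$ Laughlin states [16].

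If $d>0$, then $\mathsf K$ is positive definite. The solutions, before symmetrization, have the basis

$$
\Theta_k=\sum_{k'\in k+\mathsf K\mathbb Z^N}e^{i\pi\tau k'\cdot\mathsf K^{-1}k'+2\pi ik'\cdot u},\qquad k\in\mathbb Z^N/\mathsf K\mathbb Z^N .
$$

Put $\Phi_k=J^p\mathcal S\Theta_k$. Two of these states are equal when their classes are related by a permutation. Otherwise the corresponding $\mathcal S\Theta_k$ have disjoint Fourier supports. The distinct $\Phi_k$ therefore form a basis of $\mathcal Z_p$.

### 1.2 Translations and cyclic orbits

On holomorphic factors, $(Tf)(u)=e^{2\pi iZ+i\pi\tau N/M}f(u+\tau\mathbf 1/M)$. Since $\mathsf K^{-1}\mathbf 1=\mathbf 1/M$, we have $T\Phi_k=\Phi_{k+\mathbf 1}$ and $T^M=1$.

Adding $\mathsf Kv=dv+p|v|\mathbf 1$ to $k$ changes its pattern modulo $d$ only by a cyclic shift. Conversely, $\mathbf m+r\mathbf 1+dv$ lies in the class of $\mathbf m+(r-p|v|)\mathbf 1$. Thus $\mathcal Z_p$ is the direct sum, over cyclic orbits, of the spaces $\mathcal C_{\mathbf m}=\operatorname{span}\{T^n\Phi_{\mathbf m}\}$.

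We have $T^n\Phi_{\mathbf m}=\Phi_{\mathbf m}$ exactly when there are a permutation $\sigma$ and a vector $v$ with

$$
\mathbf m+r\mathbf 1-\sigma\mathbf m=dv,\qquad n=r+p|v| .
$$

The first equation is solvable exactly when $s\mid r$. Summing its components gives $|v|=Nr/d$, so $n=rM/d$. Hence $T$ cyclically permutes $sM/d$ basis vectors of $\mathcal C_{\mathbf m}$. Its eigenvalues there are the $(sM/d)$th roots of unity, each simple, and $\Phi_{\mathbf m}$ has a nonzero component along each eigenvector. Summing $sM/d$ over the orbits gives Eq. (2).

### 1.3 Seeds as superpositions of translates

Expanding the unsymmetrized theta product in Eq. (3) gives terms

$$
\exp\!\Big[i\pi\tau\Big(\frac{(\mathbf m+dv)^2}{d}+\frac{l^2}{p}\Big)+2\pi ik\cdot u\Big],\qquad k=\mathbf m+dv+l\mathbf 1,
$$

with $v\in\mathbb Z^N$ and $l\equiv c\pmod p$. Set $n=l-p|v|$, so that $k=\mathbf m+n\mathbf 1+\mathsf Kv$. Using $\mathsf K^{-1}=d^{-1}(I-p\mathbf 1\mathbf 1^T/M)$ and $Ml-p|k|=dn-p|\mathbf m|$, we find

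$$
\frac{(\mathbf m+dv)^2}{d}+\frac{l^2}{p}=k\cdot\mathsf K^{-1}k+\frac{(dn-p|\mathbf m|)^2}{pdM}.
$$

Summing over $v$ and symmetrizing gives

$$
\Psi_{\mathbf m,c}=\sum_{n\equiv c\ (\mathrm{mod}\ p)}\exp\!\Big[\frac{i\pi\tau(dn-p|\mathbf m|)^2}{pdM}\Big]\,T^n\Phi_{\mathbf m}. \tag{S1}
$$

On the eigenvector with $T=e^{2\pi i\kappa/M}$, the operator in Eq. (S1) equals a phase times

$$
\vartheta_{\frac cp-\frac{|\mathbf m|}d,\ \frac{p\kappa}M}\big(0\,\big|\,pd\tau/M\big).
$$

A theta constant with real characteristics vanishes exactly when both are congruent to $1/2$ modulo 1 [14]. The seed therefore misses this eigenvector exactly when

$$
\frac cp-\frac{|\mathbf m|}d\equiv\frac12\quad\text{and}\quad\frac{p\kappa}M\equiv\frac12\pmod 1. \tag{S2}
$$

### 1.4 Proof of Theorem 1

(a) The stated choice of $c$ violates the first condition in Eq. (S2). The operator in Eq. (S1) is then invertible on $\mathcal C_{\mathbf m}$ and commutes with $T$. It maps the basis $\{T^q\Phi_{\mathbf m}\}$ to the stated states.

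(b) Let $g=\gcd(N,M)=\gcd(N,d)$. Shifting the summation index in Eq. (S1) gives $T^{M/g}\Psi_{\mathbf m,0}=\Psi_{\mathbf m+(d/g)\mathbf 1,0}$. The trial span is thus $T$-invariant, and it misses an eigenvector in $\mathcal C_{\mathbf m}$ exactly when every seed $\Psi_{\mathbf m+r\mathbf 1,0}$ does.

By Eq. (S2) with $p=2$, this requires $|\mathbf m|+Nr\equiv d/2\pmod d$ for all $r$, and it requires the eigenvalue to be $\pm i$. The first condition means that $d$ is even, $d\mid N$, and $|\mathbf m|\equiv d/2$.

Then $M/d=1+2N/d$ is odd. So the eigenvalues $\pm i$ occur in $\mathcal C_{\mathbf m}$ exactly when $4\mid s$, which forces $4\mid d$. Each such orbit loses two states. When $4\mid d$ and $d\mid N$, the orbit of $\mathbf m=(0,\dots,0,d/2)$ has $s=d$, so $n_*\ge1$. ∎

## 2. The lowest Hofstadter band at small flux

Set $t=1$ and measure lengths in magnetic lengths. The torus is now a fixed square of area $A=2\pi M$, the lattice spacing is $\epsilon=\sqrt{2\pi\phi}$, and we put $\lambda=\epsilon^2$. Lattice sums carry the weight $\epsilon^2$ per position.

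Constants depend only on $N$ and $M$. They can be chosen uniformly in the twists, because the twisted continuum problems are related by magnetic translations.

Let $\Pi_x,\Pi_y$ be the kinetic momenta, with $[\Pi_x,\Pi_y]=i$, and let $b=i(\Pi_x+i\Pi_y)/\sqrt2$. The lattice kinetic operator is

$$
h=\sum_\mu D_\mu^\dagger D_\mu=\lambda^{-1}\sum_\mu(2-2\cos\epsilon\Pi_\mu),\qquad D_\mu=\frac{e^{i\epsilon\Pi_\mu}-1}{\epsilon}.
$$

It also acts on smooth continuum states and commutes with sampling. Let $e_0$ be its lowest lattice eigenvalue. Then $E_k=\lambda\mathcal E_k$, where $\mathcal E_k$ are the eigenvalues of the form

$$
\mathcal E[\psi]=\langle\psi,G\psi\rangle+U\|B\psi\|^2,\qquad G=\sum_i(h_i-e_0),\qquad B\psi=\binom N2^{1/2}\psi\big|_{\mathbf r_1=\mathbf r_2}. \tag{S3}
$$

For $U=\infty$ the second term is replaced by the constraint $B\psi=0$.

With $b_\pm=(b_1\pm b_2)/\sqrt2$, the pseudopotentials on the LLL are

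$$
\langle\Psi,\hat V_p\Psi\rangle=\frac{4\pi}{p!}\,\|Bb_-^{\dagger p}\Psi\|^2 . \tag{S4}
$$

This is the usual torus interaction with Fourier transform $4\pi L_p(q^2)$. On $\mathcal Z_p$, the map $Bb_-^{\dagger p}$ extracts the $p$th Taylor coefficient at coincidence, so its kernel is $\mathcal Z_{p+2}$.

The next lemma is an all-orders form of the expansion in Ref. [8].

**Lemma 1.** For small $\epsilon$, the eigenvalue $e_0$ is $M$-fold and the next one exceeds $e_0+1$. There is a formal series $S(w)=\sum_{n\ge1}\lambda^nS_n(w)$ with $S_n$ an even polynomial,

$$
\deg S_n\le2n+2,\qquad S_1=w^4/192, \tag{S5}
$$

and a linear bijection $\iota$ from the LLL onto the lowest band, such that $\iota\varphi=e^{S(b^\dagger)}\varphi+O(\lambda^M)$. Here the exponential is truncated at order $\lambda^M$. The error bound holds pointwise, also after applying one $D_\mu$.

*Proof.* Each eigenvalue of $h$ converges to the corresponding eigenvalue of $\Pi^2$, by the standard min–max argument for finite differences. Sampled smooth states give the upper bounds. For the lower bounds, lattice states with bounded $\|\psi\|+\|D\psi\|$ have interpolants with subsequences converging strongly in $L^2$ and weakly in $H^1$. So $M$ eigenvalues tend to 1 and the next tends to 3.

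The magnetic translations by $L_1/M$ sites along $x$ and $y$ commute with $h$. They commute with each other up to $e^{\pm2\pi i/M}$, so every multiplicity is divisible by $M$. This proves the first claim.

Expand $h=2b^\dagger b+1+\sum_{k\ge2}\lambda^{k-1}h_k$, where $h_k$ has degree $2k$ in $b,b^\dagger$. Represent $b^\dagger$ by $w$ and $b$ by $\partial_w$. Conjugation by $e^S$ replaces $\partial_w$ by $\partial_w+S'$.

At order $\lambda^n$, the equation $he^S=e(\lambda)e^S$ fixes $2wS_n'$, up to the energy constant, as an even polynomial built from $S_1,\dots,S_{n-1}$. A term coming from $h_k$ has $2k$ factors. Each is $w$, $\partial_w$, or some $S_m'$ of degree at most $2m+1$, and the indices $m$ sum to $n-k+1$. Its degree is therefore at most $2n+2$. We take $S_n(0)=0$. Since $h_2=-(\Pi_x^4+\Pi_y^4)/12$ sends $1$ to $-(w^4+3)/24$, we get $S_1=w^4/192$.

By Taylor's theorem, the truncated series applied to $\varphi$ solves the lattice eigenvalue equation up to $O(\lambda^{M+1})$. Define $\iota\varphi$ as its projection onto the lowest band. By the gap, the discarded part has norm $O(\lambda^{M+1})$. Passing to pointwise values and one difference costs at most a factor $C\epsilon^{-2}$. Finally $\iota$ is an isometry up to $O(\lambda)$ between spaces of equal dimension, hence bijective. ∎

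We also write $\iota$ for the $N$-fold tensor power, and put $\mathcal U=\prod_ie^{S(b_i^\dagger)}$.

## 3. Lattice deformation of the Laughlin states

A state in $\mathcal Z_{2j}$ generally acquires a nonzero amplitude at coincident positions when it is mapped into the band. The following lemma shows that all of this amplitude can be removed through order $\lambda^j$, except for one term.

**Lemma 2.** For each $\Psi\in\mathcal Z_{2j}$ there is $\Psi^\lambda=\Psi+\sum_{n=1}^j\lambda^n\Psi^{(n)}$, with $\Psi^{(n)}\in\mathcal Z_0$, such that, as formal series,

$$
B\,\mathcal U\Psi^\lambda=\frac{(\lambda/64)^j}{j!}\,b_+^{\dagger2j}\,B\,b_-^{\dagger2j}\Psi+O(\lambda^{j+1}). \tag{S6}
$$

The case $j=0$ is immediate. For $j\ge1$ we solve Eq. (S6) locally and then glue the solutions.

### 3.1 Local formula

Let $X$ be the space of unordered $N$-tuples of points on the torus. Let $\mathscr F_j$ be the sheaf on $X$ of local symmetric LLL states vanishing to order $2j$ at coincidences. Its global sections are $\mathcal Z_{2j}$.

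We work on $\Omega^N$, where $\Omega$ is a finite union of small disjoint discs. The components of the sets $\Omega^N/S_N$ form a neighborhood basis of $X$. In the symmetric gauge, with $\zeta=(x+iy)/\sqrt2$, the operator $b_i^\dagger$ acts on holomorphic prefactors as $\bar\zeta_i-\partial_i$. All the $\bar\zeta_i$ and $\partial_k$ commute.

On the diagonal $\zeta_1=\zeta_2$, the operator $b_-^\dagger$ reduces to $-\partial_-$. The operators $w=b_+^\dagger=\bar\zeta_+-\partial_+$ and $\partial_+$ act along the diagonal. Define

$$
Y=\prod_ie^{-S(\partial_i)},\qquad \beta_jf=B\,\partial_-^{2j}f,\qquad
\Sigma(w,y)=S\Big(\frac{w+y}{\sqrt2}\Big)+S\Big(\frac{w-y}{\sqrt2}\Big).
$$

Up to a factor $1+O(\lambda)$ acting only on particles $3,\dots,N$,

$$
B\,\mathcal UYf=B\exp\big[\Sigma(w,\partial_-)-\Sigma(\partial_+,\partial_-)\big]f .
$$

By Eq. (S5), the order-$\lambda^n$ part of $\Sigma(w,y)$ contains only monomials $w^{2a}y^{2c}$ with $a+c\le n+1$. Those with $a=0$ cancel in the exponent. All others have $c\le n$, with equality only if $a=1$. The exponent is therefore

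$$
(w^2-\partial_+^2)\,\chi(\lambda\partial_-^2)+\big(\text{terms }\lambda^n\partial_-^{2c}\text{ with }c<n\big),\qquad \chi(x)=\frac{x}{64}+O(x^2).
$$

For $f\in\mathscr F_j$, only terms with at least $2j$ factors of $\partial_-$ survive on the diagonal. Hence

$$
B\,\mathcal UYf=\lambda^j\,Q_j(w^2-\partial_+^2)\,\beta_jf+O(\lambda^{j+1}), \tag{S7}
$$

where $Q_j(z)$ is the coefficient of $x^j$ in $e^{z\chi(x)}$. It has degree $j$ and leading coefficient $64^{-j}/j!$.

We will also need the following characterization:

$$
B\,\mathcal UY\sum_n\lambda^nf_n=O(\lambda^j)\quad\Longleftrightarrow\quad f_n\in\mathscr F_{j-n}\ \text{ for all }n<j. \tag{S8}
$$

Sufficiency follows from Eq. (S7). For necessity, assume the statement for $j-1$. The coefficient of $\lambda^{j-1}$ is then $\sum_{i<j}Q_i(w^2-\partial_+^2)\beta_if_{j-1-i}$. The $i$th term is a polynomial in $\bar\zeta_+$ of degree $2i$, with leading coefficient proportional to $\beta_if_{j-1-i}$. If the sum vanishes, all these coefficients vanish in turn. By evenness in $\zeta_1-\zeta_2$, this gives $f_{j-1-i}\in\mathscr F_{i+1}$.

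### 3.2 Local solution

Let $f\in\mathscr F_j$, $0\le i<j$ and $0\le m\le j-i$. We claim that there is $f_{im}\in\mathscr F_i$ with

$$
\beta_if_{im}=\partial_+^{2m}\beta_jf .
$$

Put $r=\zeta_1=\zeta_2$, $\pi_1=\prod_{k\ge3}(r-\zeta_k)$ and $\pi_2=\prod_{3\le k<l}(\zeta_k-\zeta_l)$. The function $\beta_jf$ is divisible by $\pi_1^{4j}\pi_2^{2j}$, and $\partial_+$ is proportional to $\partial_r$. Since $4j-2m\ge4i+2$ and $2j\ge2i+2$,

$$
\partial_+^{2m}\beta_jf=\pi_1^{4i+2}\pi_2^{2i+2}\,q(r;\zeta_3,\dots,\zeta_N),
$$

with $q$ holomorphic and symmetric in its last $N-2$ arguments. Take $f_{im}$ to be a suitable constant times

$$
\prod_{a<b}(\zeta_a-\zeta_b)^{2i}\ \sum_{a\ne b}q(\zeta_a;\{\zeta_k\})\prod_k(\zeta_a-\zeta_k)(\zeta_b-\zeta_k)\prod_{k<l}(\zeta_k-\zeta_l)^2 ,
$$

where $k,l$ run over the particles other than $a,b$. At $\zeta_1=\zeta_2$, only the terms with $\{a,b\}=\{1,2\}$ survive in the sum, and they give $2q\pi_1^2\pi_2^2$. The prefactor supplies $(\zeta_1-\zeta_2)^{2i}\pi_1^{4i}\pi_2^{2i}$ at leading order. This proves the claim.

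The polynomials $Q_i(w^2-\partial_+^2)\,\partial_+^{2m}$ with $i+m\le j$ form a basis of the polynomials of degree at most $j$ in $w^2$ and $\partial_+^2$. So there are constants $c_{im}$ with

$$
\frac{w^{2j}}{64^j\,j!}=Q_j(w^2-\partial_+^2)+\sum_{i<j}\ \sum_{m\le j-i}c_{im}\,Q_i(w^2-\partial_+^2)\,\partial_+^{2m}.
$$

By Eq. (S7), the series $Y\big(f+\sum c_{im}\lambda^{j-i}f_{im}\big)$ is a local solution of Eq. (S6) with leading term $f$.

### 3.3 Gluing

We use one known result: $H^1(X,\mathscr F_i)=0$ whenever $i\ge1$ and $M\ge2iN$. This is the genus-one case of the Kodaira vanishing statement for Laughlin line bundles on symmetric powers of a curve; see Ref. [4] and Sec. 2 of Ref. [5]. If $\mathcal Z_{2j}\ne0$, it applies to every $1\le i\le j$.

Let $\mathscr A_j$ be the sheaf of local series $\Psi$, taken modulo $\lambda^j$, with $B\mathcal U\Psi=O(\lambda^j)$. Set $\mathscr A_0=0$. Let $\mathscr A_j^\sharp$ be the sheaf of local series modulo $\lambda^{j+1}$ that have leading term in $\mathscr F_j$ and satisfy Eq. (S6). Both definitions are gauge invariant.

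Taking the leading term gives sequences of sheaves of vector spaces

$$
0\to\mathscr A_{j-1}\xrightarrow{\ \lambda\ }\mathscr A_j\to\mathscr F_j\to0,\qquad
0\to\mathscr A_j\xrightarrow{\ \lambda\ }\mathscr A^\sharp_j\to\mathscr F_j\to0 .
$$

The first is exact by Eq. (S8), and the second by Sec. 3.2. The first gives $H^1(X,\mathscr A_j)=0$ by induction. The second then shows that every global section of $\mathscr F_j$ lifts to a global section of $\mathscr A_j^\sharp$. This proves Lemma 2. ∎

## 4. Evaluation of the many-body spectrum

### 4.1 Projection to the lowest band

Decompose $\Psi\in\mathcal Z_0$ as $\sum_j\Psi_j$, with $\Psi_j\in\mathcal Z_{2j}\ominus\mathcal Z_{2j+2}$. Choose the lifts of Lemma 2 linearly, and set

$$
\psi_0=\iota\sum_j\Psi_j^\lambda,\qquad \alpha=\sum_j\lambda^j\|\Psi_j\| .
$$

Then $\|\psi_0\|=[1+O(\lambda)]\|\Psi\|$, so $\Psi\mapsto\psi_0$ is a bijection onto the $N$-boson band space.

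By Lemmas 1 and 2, $B\psi_0$ is the sum of the leading terms in Eq. (S6), up to an error $O(\lambda\alpha)$. The $j$th term lies in Landau level $2j$ of the merged pair. Different terms are therefore orthogonal, and $b_+^{\dagger2j}$ contributes $(2j)!$ to the squared norm. Riemann sums of smooth periodic functions converge faster than any power of $\epsilon$. With Eq. (S4) we obtain

$$
4\pi\|B\psi_0\|^2=[1+O(\lambda)]\sum_j\Big[\frac{(2j)!}{j!}\Big]^2\Big(\frac\lambda{64}\Big)^{2j}\langle\Psi_j,\hat V_{2j}\Psi_j\rangle . \tag{S9}
$$

The error is relative because $\hat V_{2j}$ is positive definite on $\mathcal Z_{2j}\ominus\mathcal Z_{2j+2}$. In particular, $\|B\psi_0\|$ is comparable to $\alpha$.

Let $\mu_k$ be the eigenvalues of the form $\|B\psi_0\|^2$ on the band space. The projected energies are $\lambda U\mu_k$. Since $\lambda=2\pi\phi$, min–max and Eq. (S9) give Eq. (5) for the projected model.

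For comparison, the band projection of a sampled $\Psi\in\mathcal Z_2$ is $\iota\Psi+O(\lambda^2)$. Moreover,

$$
B\iota\Psi=\frac{\lambda}{64}\,b_+^{\dagger2}Bb_-^{\dagger2}\Psi+\frac{\lambda}{384}\,Bb_-^{\dagger4}\Psi+O(\lambda^2).
$$

Thus $4\pi\|B\iota\Psi\|^2=\frac{\lambda^2}{1024}\langle\hat V_2+\hat V_4/6\rangle+O(\lambda^3)$. This is the variational splitting stated in the main text.

### 4.2 Lower bound without projection

Put $\Lambda=\ln(1/\phi)/8\pi$, so that $\widetilde U^{-1}=U^{-1}+\Lambda$. We first show that a symmetric $\xi$ orthogonal to the band space satisfies

$$
\|B\xi\|^2\le(\Lambda+C)\,\langle\xi,G\xi\rangle . \tag{S10}
$$

On this complement $G\ge1$. Hence $G^{-1}\le R+CR^2$ there, where $R=(1+\sum_ih_i)^{-1}$. Let $B_a$ denote restriction to the coincidence of the pair $a$. It suffices to bound the block operator $(B_aRB_{a'}^\dagger)$ by $\Lambda+C$, and $(B_aR^2B_{a'}^\dagger)$ by $C$.

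Expanding $R$ in powers of the hopping shows that its entries are dominated in modulus by those at zero field and zero twist. We may therefore pass to momentum space, with dispersion $\omega(q)=\lambda^{-1}\sum_\mu(2-2\cos\epsilon q_\mu)\ge4q^2/\pi^2$.

By convexity of $1/x$, a diagonal block of the first operator is bounded by

$$
\sup_Q\frac1A\sum_q\frac1{1+\omega(q)+\omega(Q-q)}\le\frac1A\sum_q\frac1{1+2\omega(q)}=\Lambda+O(1).
$$

The diagonal blocks of the second operator are bounded by $A^{-1}\sum_q[1+\omega(q)]^{-2}\le C$. That operator is positive, so its full norm is also $O(1)$.

For the off-diagonal blocks of the first operator we use a Schur estimate, as for planar point interactions [17]. Choose particles $i\in a\setminus a'$ and $k\in a'\setminus a$, and write $\langle q\rangle=\sqrt{1+q^2}$. The matrix element between $f$ and $f'$ is at most

$$
C\sum_{q_1,\dots,q_N}\frac{|\hat f|\,|\hat f'|}{\langle q_i\rangle^2+\langle q_k\rangle^2}
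\le C\sum_{q_1,\dots,q_N}\frac{|\hat f|^2\langle q_k\rangle/\langle q_i\rangle+|\hat f'|^2\langle q_i\rangle/\langle q_k\rangle}{\langle q_i\rangle^2+\langle q_k\rangle^2}.
$$

Here $\hat f$ depends on the two momenta of $a$ only through their sum, and likewise for $\hat f'$. In the first term, sum over $q_i$ with the arguments of $\hat f$ fixed, using

$$
\sup_{x\ge1}\sum_q\frac{x}{\langle q\rangle(\langle q\rangle^2+x^2)}<\infty .
$$

The second term is symmetric. These blocks are thus $O(1)$, which proves Eq. (S10).

Now write any state as $\psi=\psi_0+\xi$, with $\psi_0$ in the band space. We have $\|B\psi_0\|\le\|B\psi\|+\|B\xi\|$ and $\|\xi\|^2\le\mathcal E[\psi]$. Cauchy–Schwarz then gives

$$
\|B\psi_0\|^2+C_0\|\xi\|^2\le(U^{-1}+\Lambda+C+C_0)\,\mathcal E[\psi].
$$

Choose the constant $C_0$ larger than all $\mu_k$. By min–max,

$$
\mathcal E_k\ge\widetilde U\mu_k\,[1-O(\Lambda^{-1})],\qquad k\le\mathcal D_0. \tag{S11}
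$$

### 4.3 Upper bound without projection

Take $\psi_0$ as in Sec. 4.1. For each $j$, subtract from it the terms of $\mathcal U\Psi_j^\lambda$ of order below $\lambda^j$, and call the result $\eta$. The subtracted terms vanish at all coincidences by Lemma 2. Therefore

$$
B\eta=B\psi_0,\qquad |\eta|+|D\eta|\le C\alpha\quad\text{pointwise}.
$$

We insert a logarithmic correlation factor, as in the dilute two-dimensional Bose gas [18]. On the lattice, let $\rho(0)=1$ and $\rho(\mathbf r)=\max\{0,-\ln|\mathbf r|\}/(4\pi\Lambda)$ for $\mathbf r\ne0$. Comparison with integrals gives, for its lattice gradient,

$$
\epsilon^2\sum_{\mathbf r}|\nabla\rho|^2=\frac1{2\Lambda}+O(\Lambda^{-2}),\qquad
\epsilon^2\sum_{\mathbf r}|\mathbf r|\,|\nabla\rho|^2=O(\Lambda^{-2}),\qquad \|\rho\|=O(\Lambda^{-1}).
$$

The symmetric function $F=\max_{i<k}\rho(\mathbf r_i-\mathbf r_k)$ equals 1 at every coincidence. Define

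$$
\psi=\psi_0-\theta F\eta,\qquad \theta=\widetilde U\Lambda\in(0,1]. \tag{S12}
$$

Then $B\psi=(1-\theta)B\psi_0$ and $\|\psi-\psi_0\|\le C\alpha/\Lambda$. For $U=\infty$ we have $\theta=1$, so $\psi$ obeys the hard-core constraint.

Since $G\psi_0=0$ and $e_0\ge0$, the kinetic energy is at most $\theta^2\|D(F\eta)\|^2$. The discrete product rule gives $\|D(F\eta)\|\le\|\eta\nabla F\|+C\alpha/\Lambda$.

Each squared difference of $F$ is at most the sum of the squared differences of the $\rho(\mathbf r_i-\mathbf r_k)$. In the term for the pair $(i,k)$, replace $|\eta|^2$ by its value at $\mathbf r_k=\mathbf r_i$. The error is at most $C\alpha^2|\mathbf r_i-\mathbf r_k|$. Both particles of the pair contribute, so

$$
\|\eta\nabla F\|^2\le\Lambda^{-1}\|B\psi_0\|^2+C\alpha^2\Lambda^{-2}.
$$

Now use $\theta^2/\Lambda+U(1-\theta)^2=\widetilde U$, $\theta^2\le\widetilde U\Lambda$ and $\alpha\le C\|B\psi_0\|$. They give

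$$
\mathcal E[\psi]\le\widetilde U\,[1+C\Lambda^{-1/2}]\,\|B\psi_0\|^2 . \tag{S13}
$$

The map $\psi_0\mapsto\psi$ is linear and changes norms by a factor $1+O(\Lambda^{-1})$. Min–max and Eq. (S11) therefore give $\mathcal E_k=\widetilde U\mu_k[1+O(\Lambda^{-1/2})]$. With Eq. (S9), this proves Theorem 2(a).

### 4.4 Subspace fidelity and many-body Chern number

Let $p=2j\ge2$, and let $\Psi\in\mathcal Z_p$ be normalized. Then $\alpha=O(\lambda^j)$. The trial state (S12) lies within $O(\lambda)$ of the sampled $\Psi$ and has $\mathcal E[\psi]\le C\widetilde U\lambda^{p}$.

The form $\mathcal E$ is nonnegative, and part (a) gives $\mathcal E_{\mathcal D_p+1}\ge C^{-1}\widetilde U\lambda^{p-2}$. The component of $\psi$ outside the lowest $\mathcal D_p$ levels thus has norm $O(\lambda)$. The two subspaces have equal dimension, so their projectors differ by $O(\lambda)$, and the subspace fidelity is $1-O(\phi^2)$. In the projected model the same argument applies with $\psi=\psi_0$.

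These bounds hold at every twist. For small $\phi$, the two continuous families of projectors are therefore at distance less than one, and they define isomorphic vector bundles over the twist torus. The continuum bundle $\mathcal Z_p$ has Chern number $\binom{N_d+N-1}{N_d}=\nu\mathcal D_p$ [4], in the orientation where the LLL has Chern number one. This proves Theorem 2(b). ∎
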